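# Internally club but not internally approachable at every $\aleph_n$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakob and Levine forced, from infinitely many Mahlo cardinals, that internally club and internally approachable sets differ at every size $\aleph_n$ with $1\le n<\omega$, and in arbitrarily large $H(\Theta)$. We give a short proof. A counting argument about flipping single Cohen bits replaces quotient forcings and the approximation property. One recursion in the final model then handles every $\Theta$, so that no elementary submodels are lifted.

## 1. Introduction

Let $\mu$ be regular and uncountable. Following Foreman and Todorčević [4], a set $N$ of size $\mu$ is

* *internally club* if $N\cap[N]^{<\mu}$ contains a club in $[N]^{<\mu}$;
* *internally approachable* if it is the union of a continuous increasing sequence $\langle N_j:j<\mu\rangle$ of sets of size $<\mu$ such that $\langle N_j:j\le i\rangle\in N$ for all $i<\mu$.

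For a cardinal $\Theta\ge\mu^+$, let $\mathsf{ICNIA}(\Theta,\mu)$ say that stationarily many $N\in[H(\Theta)]^{\le\mu}$ are internally club but not internally approachable.

**Theorem.** *Suppose there are infinitely many Mahlo cardinals. Then in some forcing extension, $\mathsf{ICNIA}(\Theta,\aleph_n)$ holds for all $1\le n<\omega$ and all cardinals $\Theta\ge\aleph_{n+1}$ with $\operatorname{cf}\Theta\ge\aleph_n$. In particular, it holds for all regular $\Theta\ge\aleph_{n+1}$.*

This is the main theorem of Jakob and Levine [8], whose proof treats regular $\Theta$. The cofinality condition excludes only cases that are false in ZFC. Indeed, if $X$ is cofinal in $\Theta$ and $|X|<\mu$, then no element of $H(\Theta)$ includes $X$. So no $N$ with $X\subseteq N\subseteq H(\Theta)$ is internally club.

### Previous results

Krueger showed that PFA implies $\mathsf{ICNIA}(\Theta,\aleph_1)$ for all regular $\Theta\ge\aleph_2$ [10]. For a single $\mu$, he obtained all regular $\Theta\ge\mu^+$ from a supercompact cardinal [12], and $\Theta=\mu^+$ from a Mahlo cardinal [13].

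Jakob and Levine [8] proved the Theorem with an $\omega$-step iteration of Mitchell-type forcings. They report that Jakob's thesis [7] has a proof using a product. Jakob also used a product in [6] for the related separation of internally stationary from internally club. There he controls the tails of the product by developing a theory of strongly distributive forcing. My comparison is with [8] and with the product method as it appears in [6]; I have not examined the proof in [7].

### What is new

The contribution is the proof, which rests on two simplifications.

1. **Counting bits (Section 3).** We flip one Cohen bit and ask whether a name changes its value. A short sequence is changed by few bits. A cofinal map into a former inaccessible $\nu$ is changed by infinitely many bits just above $\nu$. These two facts give non-approachability directly in the final model, for every $n$ by the same argument.

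2. **Removing $H(\Theta)$ from the forcing argument (Section 4).** The forcing is used only to prove two statements about ordinals below $\mu^+$. A recursion of length $\mu^+$ converts them into $\mathsf{ICNIA}(\Theta,\mu)$ for every $\Theta$ in question.

As a result, the following parts of the proof in [8] are not needed:

* the iteration, with its Cohen posets taken from inner models and its termspace analysis;
* strategic closure;
* quotient forcings and the approximation property;
* the lifting of elementary submodels and their transitive collapses;
* the auxiliary principle $\mathsf{ICNIA}^+$ and its downward preservation theorem.

Strong distributivity is not needed either. In fact we never have to show that an instance of $\mathsf{ICNIA}$ survives the forcing for another instance.

Our model has $2^{\aleph_0}>\aleph_\omega$ and differs from the model of [8]. The Theorem places no requirement on cardinal arithmetic.

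### Borrowed ideas and standard facts

The forcing is a variant of Mitchell's [14], viewed as a projection of a product as in Abraham [1]. Collapsing through a chain of ground-model sets after adding a Cohen real is Krueger's idea [10, 11], which Jakob and Levine [8] built into a Mitchell forcing. Cohen reals serve all levels at once in [6]; see also Unger [15]. Letting a Cohen generic choose between two values of a name is familiar from proofs of the approximation property [5, 14]. Section 4 adapts the folklore translation between approachability and internal approachability in $H(\mu^+)$ under $2^\mu=\mu^+$; see [2, Lemma 1].

Beyond the basic theory of forcing, we use only these textbook facts [3, 9].

* **(A)** If $\nu$ is inaccessible and $\rho<\nu$, then every $\nu$-sequence of sets of size $<\rho$ has a subsequence of length $\nu$ that forms a $\Delta$-system.
* **(B)** Let $\kappa$ be regular and uncountable. Both ${<}\kappa$-closed forcings and $\kappa$-cc forcings preserve the regularity of $\kappa$ and the stationarity of its subsets. A $\kappa$-cc poset remains $\kappa$-cc after ${<}\kappa$-closed forcing (Easton's lemma).

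We write $f[x]$ for the pointwise image of $x$ under $f$.

## 2. The forcing

Let $\kappa_0=\omega_1$, let $\kappa_1<\kappa_2<\cdots$ be Mahlo, and put $\lambda=\sup_n\kappa_n$. For $\alpha\in[\kappa_n,\kappa_{n+1})$ put
$$\mu_\alpha=\kappa_n,\qquad A_\alpha=([\alpha]^{<\mu_\alpha})^V.$$
Let $\mathbb C_\beta$ be the poset of finite partial functions from $\beta$ to $2$. Put $\mathbb C=\mathbb C_\lambda$, and write $c:\lambda\to2$ for its generic function.

In $V$ or any extension, an *$\alpha$-sequence* is a function $t$ from an ordinal below $\mu_\alpha$ into $\alpha$ such that
$$t[i]\in A_\alpha\quad\text{for all } i\le\operatorname{dom}t.$$
Thus $t$ may be new, but the ranges of its initial segments are old. For $x\in A_\alpha$, let $t+x$ be $t$ followed by the increasing enumeration of $x$. This is again an $\alpha$-sequence, because the additional initial ranges have the form $\operatorname{ran}t\cup(x\cap\gamma)$.

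Let $T_\alpha$ be the set of $\mathbb C_{\alpha+\omega}$-names $\dot t$ such that, for some $x\in A_\alpha$,
$$\Vdash\ \text{“$\dot t$ is an $\alpha$-sequence with range $\check x$”.}$$
We write $\operatorname{ran}\dot t$ for this $x$. We take all these names to be subsets of $\{\check z:z\in\mu_\alpha\times\alpha\}\times\mathbb C_{\alpha+\omega}$, which loses nothing up to forced equality. So $|T_\alpha|\le2^{|\alpha|}$ and $\emptyset\in T_\alpha$.

Let $\mathbb T$ consist of those $q\in\prod_{\omega_1\le\alpha<\lambda}T_\alpha$ whose support $\{\alpha:q(\alpha)\ne\emptyset\}$ meets each interval $[\kappa_n,\kappa_{n+1})$ in fewer than $\kappa_n$ points. Put $q'\le q$ if $\Vdash q'(\alpha)\supseteq q(\alpha)$ for all $\alpha$.

We use two preorders on the set $\mathbb C\times\mathbb T$:

* $\mathbb Q$ is the product order.
* $\mathbb P$ is given by $(p',q')\le_{\mathbb P}(p,q)$ if and only if $p'\supseteq p$ and $p'\Vdash_{\mathbb C}q'(\alpha)\supseteq q(\alpha)$ for all $\alpha$.

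Clearly $r'\le_{\mathbb Q}r$ implies $r'\le_{\mathbb P}r$. **The Theorem will hold in the extension by $\mathbb P$.**

**Mixing.** Given $s\in\mathbb C$ and $q^0,q^1\in\mathbb T$, define $m=\operatorname{mix}(s,q^0,q^1)$ by letting $m(\alpha)$ be a $\mathbb C_{\alpha+\omega}$-name for
$$
\begin{cases}
q^0(\alpha)+\operatorname{ran}q^1(\alpha)&\text{if } s{\restriction}(\alpha+\omega)\subseteq c,\\
q^1(\alpha)+\operatorname{ran}q^0(\alpha)&\text{otherwise.}
\end{cases}
$$
The range is the same in both cases, and the support of $m$ is the union of the two supports. Hence $m\in\mathbb T$.

**Lemma 1.** *If $r'\le_{\mathbb P}r$, then there is $r''\le_{\mathbb Q}r$ with $r''\le_{\mathbb P}r'$.*

*Proof.* Write $r=(p,q)$ and $r'=(p',q')$. Put $m=\operatorname{mix}(p',q',q)$ and $r''=(p',m)$. Then $p'$ forces $m(\alpha)\supseteq q'(\alpha)$ for all $\alpha$, so $r''\le_{\mathbb P}r'$.

Since $q(\alpha)$ and $q'(\alpha)$ are $\mathbb C_{\alpha+\omega}$-names, $p'{\restriction}(\alpha+\omega)$ already forces $q'(\alpha)\supseteq q(\alpha)$. So $m(\alpha)$ extends $q(\alpha)$ in both cases of its definition, and $r''\le_{\mathbb Q}r$. ∎

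**Lemma 2.**

1. *For each $n$, $\mathbb T{\restriction}[\kappa_n,\lambda)$ is ${<}\kappa_n$-closed.*
2. *If $\nu=\omega_1$, or if $\nu<\lambda$ is inaccessible, then $\mathbb C\times(\mathbb T{\restriction}\nu)$ is $\nu$-cc.*

*Proof.* (1) Given a descending sequence $\langle q_\xi\rangle$ of length $<\kappa_n$, let $q(\alpha)$ name the union of the sequences $q_\xi(\alpha)$. This union has length $<\mu_\alpha$, since $\mu_\alpha\ge\kappa_n$ remains regular after Cohen forcing. Each of its proper initial segments is an initial segment of some $q_\xi(\alpha)$. Its range is forced to be $\bigcup_\xi\operatorname{ran}q_\xi(\alpha)$, which belongs to $A_\alpha$. So $q(\alpha)\in T_\alpha$. The support of $q$ is small enough by the regularity of the $\kappa_k$ for $k\ge n$. Thus $q$ is a lower bound.

(2) For $\nu=\omega_1$ the poset is just $\mathbb C$. Otherwise let $\kappa_n<\nu\le\kappa_{n+1}$, and consider $\nu$ many conditions $(p,q)$. The sets $\operatorname{dom}p\cup\operatorname{supp}q$ have size $<\kappa_n$, so by (A) we may assume that they form a $\Delta$-system with root $d$. As $\nu$ is inaccessible and $|T_\alpha|<\nu$ for $\alpha<\nu$, there are fewer than $\nu$ possibilities for $(p{\restriction}d,q{\restriction}d)$. So two of the conditions agree on $d$, and these two are compatible. ∎

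From now on, fix a $\mathbb Q$-generic filter $K$ over $V$, and let $G$ be its upward closure in $\mathbb P$. By Lemma 1, every dense open subset of $\mathbb P$ is dense in $\mathbb Q$. So $G$ is $\mathbb P$-generic and
$$V\subseteq V[G]\subseteq V[K].$$

For each $n$, we can view $\mathbb Q$ as forcing first with $\mathbb T{\restriction}[\kappa_n,\lambda)$ and then with $\mathbb C\times(\mathbb T{\restriction}\kappa_n)$. Lemma 2, fact (B) and Mahloness therefore give:

> **(R)** In $V[K]$, every $\kappa_n$ is regular, and for $n\ge1$ the set of $V$-inaccessibles below $\kappa_n$ is stationary.

**Lemma 3.** *In $V[G]$, for every $\alpha\in[\omega_1,\lambda)$ there is a surjection $g_\alpha:\mu_\alpha\to\alpha$ such that $g_\alpha[i]\in A_\alpha$ for all $i<\mu_\alpha$. Moreover, $\kappa_n=\aleph_{n+1}$ for all $n$.*

*Proof.* Let $c=\bigcup\{p:(p,q)\in G\}$ and $g_\alpha=\bigcup\{q(\alpha)^c:(p,q)\in G\}$. Since $G$ is a filter, $g_\alpha$ is the union of a chain of $\alpha$-sequences. So it has length at most $\mu_\alpha$, and its proper initial segments have ranges in $A_\alpha$.

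It is onto $\alpha$ by density: for any $\gamma<\alpha$, we can replace $q(\alpha)$ by a name for $q(\alpha)+\{\gamma\}$. Its length is exactly $\mu_\alpha$, because $\mu_\alpha\le\alpha$ and $\mu_\alpha$ is a cardinal by (R). Thus the $\kappa_n$ are cardinals in $V[G]$, and there are no cardinals strictly between consecutive ones. ∎

## 3. Flipping one bit

For $b<\lambda$, consider the automorphism of $\mathbb Q$ that changes $p(b)$ to $1-p(b)$ whenever $b\in\operatorname{dom}p$, and **leaves $q$ unchanged**. In particular, it is not applied to the names $q(\alpha)$. Let $K_b$ be the image of $K$, and let $G_b$ be the upward closure of $K_b$ in $\mathbb P$. Then $K_b$ is $\mathbb Q$-generic, so $G_b$ is $\mathbb P$-generic. The sequence $\langle G_b:b<\lambda\rangle$ belongs to $V[K]$.

In this section, "name" and "forces" refer to $\mathbb P$. We have the following finiteness principle.

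> **(F)** If $V[G]\models\varphi(\dot x_1^G,\dots,\dot x_k^G)$, then $V[G_b]\models\varphi(\dot x_1^{G_b},\dots,\dot x_k^{G_b})$ for all but finitely many $b$.

Indeed, some $(p,q)\in K$ forces the statement, and $(p,q)\in K_b$ for every $b\notin\operatorname{dom}p$.

For a name $\dot x$, define in $V[K]$ the set of bits that change its value:
$$S(\dot x)=\{b<\lambda:\dot x^{G_b}\ne\dot x^G\}.$$

For the rest of the paper fix $n<\omega$, and write $\mu=\kappa_n$ and $\kappa=\kappa_{n+1}$.

**Lemma 4.** *If $\dot a^G$ is a sequence of ordinals of length $\delta<\mu$, then $|S(\dot a)|<\mu$ in $V[K]$.*

*Proof.* Apply (F) to "$\dot a$ is a function with domain $\check\delta$", and to each of the statements "$\dot a(\check\imath)=\check\gamma$" with $i<\delta$ and $\gamma=\dot a^G(i)$. This covers $S(\dot a)$ by fewer than $\mu$ finite sets. ∎

**Lemma 5.** *Let $\nu\in(\mu,\kappa)$ be inaccessible in $V$. If $\dot f^G$ is a cofinal map from $\mu$ to $\nu$, then $S(\dot f)\cap[\nu,\nu+\omega)$ is infinite.*

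*Proof.* Fix $r\in K$ forcing that $\dot f:\mu\to\nu$ is cofinal. Say that $b$ *splits* a condition $(p,q)$ if $b\notin\operatorname{dom}p$ and, for some $i<\mu$, the conditions
$$(p\cup\{(b,0)\},q)\quad\text{and}\quad(p\cup\{(b,1)\},q)$$
force different values for $\dot f(i)$. If $b$ splits a member of $K$, then one of these two conditions lies in $K$ and the other in $K_b$, so $b\in S(\dot f)$. It therefore suffices to show, for each $k<\omega$, that the conditions split by some $b\in[\nu+k,\nu+\omega)$ are dense below $r$ in $\mathbb Q$.

Work in $V$, and let $(p,q)\le_{\mathbb Q}r$. For each $\beta<\nu$, Lemma 1 gives a condition $(p_\beta,q_\beta)\le_{\mathbb Q}(p,q)$ forcing $\dot f(i_\beta)=\gamma_\beta$, for some $i_\beta<\mu$ and some $\gamma_\beta\in[\beta,\nu)$. Since $\nu>\mu$ is regular, there are $\nu$ many indices on which the $\gamma_\beta$ are distinct and $i_\beta$ has a constant value $i$.

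By Lemma 2(2), there are two such indices $\beta\ne\beta'$ for which $(p_\beta,q_\beta{\restriction}\nu)$ and $(p_{\beta'},q_{\beta'}{\restriction}\nu)$ have a common extension $(p',u)$ in $\mathbb C\times(\mathbb T{\restriction}\nu)$. Put
$$q^0=u\cup q_\beta{\restriction}[\nu,\lambda),\qquad q^1=u\cup q_{\beta'}{\restriction}[\nu,\lambda).$$
Then $(p',q^0)$ and $(p',q^1)$ extend $(p,q)$ in $\mathbb Q$, and they force different values for $\dot f(i)$.

Choose $b\in[\nu+k,\nu+\omega)\setminus\operatorname{dom}p'$, and let $m=\operatorname{mix}(\{(b,0)\},q^0,q^1)$. Since $q^0,q^1\le q$, we have $(p',m)\le_{\mathbb Q}(p,q)$. We also have
$$(p'\cup\{(b,j)\},m)\le_{\mathbb P}(p',q^j)\qquad(j=0,1).$$
At coordinates $\alpha<\nu$, this holds because $q^0(\alpha)=q^1(\alpha)$. At coordinates $\alpha\ge\nu$, it holds because $b<\alpha+\omega$, so that $m(\alpha)$ extends $q^j(\alpha)$ whenever $c(b)=j$. Hence $b$ splits $(p',m)$. ∎

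**Proposition 6.** *In $V[G]$, let $D\subseteq\kappa$ be club, and let $\langle a_\xi:\xi<\kappa\rangle$ be a list of sequences of ordinals, each of length $<\mu$. Then there is a $V$-inaccessible $\nu\in D$ above $\mu$ such that no cofinal map $f:\mu\to\nu$ in $V[G]$ has all its proper initial segments in $\{a_\xi:\xi<\nu\}$.*

*Proof.* Work in $V[K]$, and choose names $\dot a_\xi$ with $\dot a_\xi^G=a_\xi$. By Lemma 4 and (R), each set $S(\dot a_\xi)\cap\kappa$ is bounded in $\kappa$. So club many $\nu<\kappa$ satisfy
$$S(\dot a_\xi)\cap\kappa\subseteq\nu\quad\text{for all }\xi<\nu.\tag{1}$$
By (R), we can pick such a $\nu\in D$ that is above $\mu$ and inaccessible in $V$.

Let $f=\dot f^G$ be a cofinal map from $\mu$ to $\nu$. By Lemma 5 and (F), there is an infinite $B\subseteq[\nu,\nu+\omega)$ such that, for each $b\in B$, $\dot f^{G_b}$ is a function on $\mu$ different from $f$. Since $B$ is countable and $\mu$ is regular and uncountable, there is a single $\delta<\mu$ such that
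$$\dot f^{G_b}{\restriction}\delta\ne f{\restriction}\delta\quad\text{for all }b\in B.\tag{2}$$

Suppose that $f{\restriction}\delta=a_\xi$ for some $\xi<\nu$. Then for all but finitely many $b\in B$,
$$\dot f^{G_b}{\restriction}\delta\;=\;\dot a_\xi^{G_b}\;=\;a_\xi\;=\;f{\restriction}\delta.$$
The first equality holds by (F) and the second by (1). This contradicts (2). ∎

## 4. Proof of the Theorem

Work in $V[G]$, where $\mu=\aleph_{n+1}$ and $\kappa=\mu^+$. Let $\Theta\ge\kappa$ be a cardinal with $\operatorname{cf}\Theta\ge\mu$, so that $[H(\Theta)]^{<\mu}\subseteq H(\Theta)$. Let $\mathcal C\subseteq[H(\Theta)]^{\le\mu}$ be club. We find $N\in\mathcal C$ that is internally club but not internally approachable.

**The recursion.** We define $e:\kappa\to H(\Theta)$ on successive intervals of length $\mu$. Suppose that $e{\restriction}\beta$ is defined, where $\beta=\mu\cdot\eta$ and $\eta<\kappa$. The set $([\beta]^{<\mu})^V$ has size $<\kappa$ in $V$, so it has size at most $\mu$ in $V[G]$. We can therefore choose $M_\eta\in\mathcal C$ with
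$$M_\eta\ \supseteq\ \beta\ \cup\ e[\beta]\ \cup\ \{e[x]:x\in([\beta]^{<\mu})^V\}.\tag{3}$$
Let $e$ map $[\beta,\beta+\mu)$ onto $M_\eta$. The sets $M_\eta$ increase with $\eta$.

**The choice of $N$.** If $e(\xi)$ is a sequence $\langle x_j:j\le i\rangle$ with $i<\mu$, put
$$a_\xi=\langle\sup(x_j\cap\kappa):j<i\rangle.$$
Otherwise put $a_\xi=\emptyset$. Apply Proposition 6 to this list and to the club $\{\nu<\kappa:e[\nu]\cap\kappa\subseteq\nu\}$. Let $\nu$ be the result, and put $N=e[\nu]$.

Since $\nu$ is a cardinal of $V$ above $\mu$, we have $\mu\cdot\nu=\nu$. So $N=\bigcup_{\eta<\nu}M_\eta$, which belongs to $\mathcal C$. By (3) and the choice of the club, $N\cap\kappa=\nu$. In particular, $|N|=\mu$.

**$N$ is internally club.** Let $g=g_\nu:\mu\to\nu$ be the surjection from Lemma 3. For each $i<\mu$, the set $g[i]$ belongs to $([\nu]^{<\mu})^V$. It is bounded in $\nu$, because $\nu$ is regular in $V$. So $e[g[i]]\in N$ by (3). Thus
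$$\langle e[g[i]]:i<\mu\rangle$$
is a continuous increasing sequence of members of $N\cap[N]^{<\mu}$ with union $N$. Since $\mu$ is regular, its range is club in $[N]^{<\mu}$.

**$N$ is not internally approachable.** Every subset of $\nu$ of size $<\mu$ is contained in some $g[i]$, and so is bounded in $\nu$. Suppose that $\langle N_j:j<\mu\rangle$ witnesses that $N$ is internally approachable. As $N\cap\kappa=\nu$, the formula
$$f(j)=\sup(N_j\cap\kappa)$$
then defines a cofinal map $f:\mu\to\nu$. For each $i<\mu$, the sequence $\langle N_j:j\le i\rangle$ belongs to $N$, so it equals $e(\xi)$ for some $\xi<\nu$. For this $\xi$ we have $f{\restriction}i=a_\xi$. This contradicts the choice of $\nu$.

Hence $\mathsf{ICNIA}(\Theta,\aleph_{n+1})$ holds in $V[G]$. Since $n<\omega$ and $\Theta$ were arbitrary, the Theorem follows. ∎

## References

1. U. Abraham, *Aronszajn trees on $\aleph_2$ and $\aleph_3$*, Ann. Pure Appl. Logic 24 (1983), 213–230.
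2. S. Cox, *Forcing axioms, approachability, and stationary set reflection*, arXiv:1807.06129.
3. J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010, 775–883.
4. M. Foreman and S. Todorčević, *A new Löwenheim–Skolem theorem*, Trans. Amer. Math. Soc. 357 (2005), 1693–1715.
5. J. D. Hamkins, *Extensions with the approximation and cover properties have no new large cardinals*, Fund. Math. 180 (2003), 257–277.
6. H. Jakob, *Disjoint stationary sequences on an interval of cardinals*, Fund. Math.; arXiv:2309.01986.
7. H. Jakob, *Variants of Mitchell Forcing*, PhD thesis, University of Freiburg, 2024.
8. H. Jakob and M. Levine, *Distinguishing internally club and approachable on an infinite interval*, arXiv:2404.15230.
9. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
10. J. Krueger, *Internally club and approachable*, Adv. Math. 213 (2007), 734–740.
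11. J. Krueger, *A general Mitchell style iteration*, Math. Log. Q. 54 (2008), 641–651.
12. J. Krueger, *Internally club and approachable for larger structures*, Fund. Math. 201 (2008), 115–129.
13. J. Krueger, *Some applications of mixed support iterations*, Ann. Pure Appl. Logic 158 (2009), 40–57.
14. W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972), 21–46.
15. S. Unger, *Fragility and indestructibility II*, Ann. Pure Appl. Logic 166 (2015), 1110–1122.
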